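\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\Rs}{{\sf R}}
\newcommand{\Ls}{{\sf L}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\D}{{\cal D}}
\newcommand{\Sl}{{\cal S}}
\newcommand{\Lob}{{\cal L}}
\newcommand{\ee}{{\bf e}}
\newcommand{\vv}{{\bf v}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ent}{\operatorname{ent}}

\begin{document}
\title{Gibbs measures on quadri-tilings,\\ with and without periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Triangular quadri-tilings, introduced by de Tili\`ere, form a random interface in dimension $2+2$. For critical weights, we prove that each interior point of the four-dimensional set of slopes carries exactly one ergodic Gibbs measure. This measure is the limit of the Boltzmann measures on the torus, and we give local formulas for it and for its free energy. This proves de Tili\`ere's first conjecture, and her second one for critical weights and interior slopes. We also show that the second conjecture is false for general weights. The main step is a uniqueness theorem for dimers on an arbitrary rhombus-with-diagonals tiling, with no periodicity assumption, which we deduce from a determinant inequality.
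\end{abstract}

\section{Introduction}

Start from a rhombus tiling $\Rs$ of the plane with side length $2$, and draw the diagonals of every rhombus. This gives a tiling $R$ by right triangles. A {\bf quadri-tiling} groups these triangles in adjacent pairs, so it is a dimer configuration of the dual graph $R^*$. The {\bf critical weight} $\nu$ of a pair is the length of the side shared by its two triangles. When $\Rs$ is itself random and ranges over lozenge tilings, one obtains the {\bf triangular quadri-tilings} of de Tili\`ere \cite{dT1}. They carry two height functions, and thus describe an interface in dimension $2+2$.

In dimension $2+1$, that is for dimers on a fixed periodic bipartite graph, Sheffield \cite{Sh} proved that each interior slope carries a unique ergodic Gibbs measure. Kenyon, Okounkov and Sheffield \cite{KOS} computed these measures and their free energy. De Tili\`ere asked whether this theory survives in dimension $2+2$. She constructed one Gibbs measure $\mu$ for critical weights \cite[Corollary 5.1]{dT1}, and made two conjectures. Conjecture 1 says that $\mu$ is the limit of the Boltzmann measures $\mu_n$ on the torus. Conjecture 2 is stated for arbitrary weights. It says that the Boltzmann measures of a given slope converge to an ergodic Gibbs measure, unique for that slope, and that $\mu_n$ converges to the only one of these with minimal free energy. The theory of \cite{Sh,KOS} does not apply here: the pair of heights is not a scalar surface, and fixing the lozenge tiling leaves a dimer model on a graph which is not periodic.

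To state our results, we describe the slopes. Let $\omega_k=e^{2\pi ik/3}$, $k=1,2,3$, let $\Lambda$ be the lattice generated by the vectors $2\omega_k$, and let $\TT$ be the triangular lattice with vertex set $\Lambda$. A lozenge has {\bf type} $k$ if its short diagonal is parallel to $\omega_k$. The frequencies $\rho=(\rho_1,\rho_2,\rho_3)$ of the three types encode the slope of the second height function. The first height function $H$ is recalled in Section \ref{s21}. It requires a choice between the two bipartite colorings of the vertices of the lozenge tiling, and the other choice changes its sign. We therefore work with {\bf colored} quadri-tilings. Let $s_k$ be the mean increment of $H$ along $2\omega_k$. The {\bf slope} is the pair $(\rho,s)$, and the interior of the set of possible slopes is
\[
\Sl=\Big\{(\rho,s):\ \rho_k>0,\ \textstyle\sum_k\rho_k=1,\ \ s=m-(m_1+m_2+m_3)\rho\ \text{ for some } m\in(-1,1)^3\Big\}.
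\]
For $u$ in the open unit disk and a unit vector $\omega$, put
\begin{equation}\label{em}
m(\omega,u)=\frac2\pi\arctan\frac{2\,{\rm Im}(\omega\bar u)}{1-|u|^2}.
\end{equation}
For each $(\rho,s)\in\Sl$ there is exactly one $u=u(\rho,s)$ for which one can take $m_k=m(\omega_k,u)$, see Lemma \ref{lslope}. Let $\Lob(\theta)=-\int_0^\theta\log(2\sin t)\,dt$. The four points $\pm\omega_i$, $i\ne k$, cut the unit circle into four arcs $I$. Denote by $p_I$ the harmonic measure of $I$ seen from $u$, by $\ell_I\in\{1,\sqrt3\}$ the length of its chord, and set
\[
\Phi_k(u)=\log2+\sum_I\Big(\frac1\pi\Lob(\pi p_I)+p_I\log\ell_I\Big),\qquad
\ent(\rho)=\frac1\pi\sum_k\Lob(\pi\rho_k).
\]

\begin{thm}\label{main}
Assign critical weights to triangular quadri-tilings.
\begin{enumerate}
\item For every $(\rho,s)\in\Sl$ there is exactly one ergodic Gibbs measure $\mu^{\rho,s}$ of slope $(\rho,s)$. It is given by the local formula {\rm(\ref{ejoint})}.
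\item Let $(\rho_n,s_n)\to(\rho,s)\in\Sl$ be slopes of colored quadri-tilings of the torus $\TT/n\Lambda$. The Boltzmann measures on the tilings of slope $(\rho_n,s_n)$ converge to $\mu^{\rho,s}$, and their partition functions $Z_n^{\rho_n,s_n}$ satisfy
\begin{equation}\label{esigma}
\sigma(\rho,s):=-\lim_{n\to\infty}\frac1{n^2}\log Z_n^{\rho_n,s_n}=-\ent(\rho)-\sum_{k=1}^3\rho_k\Phi_k\big(u(\rho,s)\big).
\end{equation}
\item The Boltzmann measures $\mu_n$ on all quadri-tilings of $\TT/n\Lambda$ converge to de Tili\`ere's measure $\mu$. Its slope $\rho=(\frac13,\frac13,\frac13)$, $s=0$ is the only one, interior or not, at which the free energy is minimal.
\end{enumerate}
\end{thm}

\noindent The minimal free energy is $-\frac8\pi\Lob(\frac\pi3)-\log2-\frac13\log3$. The restriction to critical weights cannot simply be dropped.

\begin{thm}\label{counter}
There are positive weights, depending only on the shape of a quadri-tile, for which no limit point of $(\mu_n)$ is ergodic and the free energy is minimal at three different slopes. Hence Conjecture 2 of {\rm\cite{dT1}} is false in the generality in which it is stated.
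\end{thm}

\noindent Theorem \ref{main} rests on the following result about a fixed rhombus tiling. Let $\bar H_u$ be the function on the vertices of $\Rs$ whose increment along an edge $2\omega$ is $m(\omega,u)$.

\begin{thm}\label{aper}
Let $\Rs$ be any rhombus tiling with finitely many edge directions, and assign critical weights to $R^*$. For every $u$ in the open unit disk, there is an explicit Gibbs measure $\mu^R_u$ under which
\begin{equation}\label{eflat}
H(x)=\bar H_u(x)+o(|x|)\quad\text{almost surely}.
\end{equation}
Every Gibbs measure satisfying {\rm(\ref{eflat})} has the same local statistics as $\mu^R_u$ outside a set of density zero. That is, for each $\ell$, the total variation distance between the two measures in the ball of radius $\ell$ around a rhombus tends to $0$ on average over the rhombi of a large box.
\end{thm}

\begin{itemize}
\item The measure $\mu_0^R$ is that of \cite[Theorem 3.2]{dT1}, where it was characterized only for periodic $\Rs$. If $\Rs$ has an asymptotic slope, as Penrose tilings do, the slopes of the $\bar H_u$ fill the interior of the polygon of possible slopes exactly once (Lemma \ref{lslope}). Theorem \ref{aper} is thus an aperiodic counterpart of the classification in \cite{Sh,KOS}. Theorem \ref{precise} is a finite volume version, with an error probability exponentially small in the area.
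\item The proof uses no cluster swapping. We show that the inverse Dirac operator is the Fourier transform of an integrable function on a torus of higher dimension. A determinant inequality then makes distant windows almost independent, under any nearly optimal boundary condition. For Hermitian determinantal processes, Fischer's inequality plays a similar role, see \cite{ST}.
\item Two questions are left open. We do not describe the measures whose slope is on the boundary of $\Sl$. We also do not remove the set of density zero from Theorem \ref{aper}; for lozenge tilings, a pointwise theorem on local statistics is due to Aggarwal \cite{Ag}.
\end{itemize}

Several ingredients are known. The local formula for the inverse Dirac operator is Kenyon's \cite{Ke}. Its deformation by a point $u$ is the rational case of a construction of Boutillier, Cimasoni and de Tili\`ere \cite{BCT}. The Lobachevsky function appears in the free energy of periodic dimer models in \cite{CKP,Ke,KO,dT3}, and Lemma \ref{lYB} is an instance of Baxter's $Z$-invariance \cite{Ba}. The fluctuations of the two heights under $\mu$ were found in \cite{dT2}.

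Section \ref{s2} collects combinatorial facts. Section \ref{s3} constructs the measures $\mu_u^R$, and Section \ref{s4} proves Theorem \ref{aper}. Theorems \ref{main} and \ref{counter} are proved in Sections \ref{s5} and \ref{s6}.

\section{Features of quadri-tilings}\label{s2}

The edges of $\Rs$ are vectors $2\omega$, with $\omega$ in a fixed finite set $\D=-\D$ of unit vectors. Constants may depend on $\D$ and $u$, but never on $\Rs$.

\subsection{Height functions}\label{s21}

Color the vertices of $\Rs$ black and white. Call a triangle of $R$ black if it lies to the left of its hypotenuse run from the white end to the black end, and white otherwise. This makes $R^*$ bipartite. We place each vertex of $R^*$ at the midpoint of the hypotenuse of its triangle. An edge of $R^*$ is {\bf outer} if it crosses an edge of $\Rs$, and {\bf inner} otherwise. Every rhombus contains a cycle of four inner edges, and every vertex of $R^*$ lies on one outer edge.

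Given a dimer configuration, let $H$ change along an edge of $\Rs$, run from white to black, by $-1$ if the outer edge crossing it is a dimer and by $+1$ otherwise. In the notation of \cite{dT1}, $H=\frac23h_1+\frac13{\bf 1}_{\rm black}$ up to a constant. We take $H$ even on white vertices. Conversely, consider an integer function of this parity which changes by $\pm1$ along each edge. It determines the outer dimers. It also determines the inner dimers, except in rhombi without outer dimers, where there are two choices.

Let ${\sf P}$ be a fundamental parallelogram of $\Lambda$. A {\bf box} $\Omega$ of size $n$ is the union of the rhombi meeting the interior of a translate of $n{\sf P}$, with holes filled in. A {\bf configuration} on $\Omega$ is a set of edges of $R^*$, each having an end in $\Omega$, which covers every vertex in $\Omega$ once. Its {\bf boundary condition} $\xi$ is the set of its dimers crossing $\partial\Omega$, or equivalently the restriction of $H$ to $\partial\Omega$ up to a constant. We only consider boundary conditions of actual configurations. We say that $\xi$ is {\bf $\varepsilon$-flat} if $\osc_{\partial\Omega}(H-\bar H_u)\le\varepsilon n$, where $\osc=\max-\min$.

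\subsection{Train-tracks and slopes}

A {\bf train-track} is a bi-infinite strip of rhombi, consecutive ones sharing an edge parallel to a fixed direction. It separates the plane. We use the following fact.

\begin{lem}[\cite{BMS}]\label{lhalf}
Any two vertices of $\Rs$ are joined by an edge-path whose steps all lie in one open half-plane through the origin.
\end{lem}

Let $\pm\omega_1,\dots,\pm\omega_d$ be the directions occurring in $\Rs$. Let $n_j(x)$ be the algebraic number of steps $2\omega_j$ in an edge-path from a base vertex to $x$. Then $\bar H_u=\sum_jm(\omega_j,u)n_j$. We say that $\Rs$ {\bf has a slope} if $n_j(x)=N_j(x)+o(|x|)$ for linear forms $N_j$. In this case $x=2\sum_jN_j(x)\omega_j$, so that
\[
{\cal Z}=\Big\{\sum_jm_jN_j:\ |m_j|\le1\Big\}
\]
is a polygon with non-empty interior. By Lemma \ref{lhalf}, $|H(x)|\le\sum_j|n_j(x)|+O(1)$. Hence if $H(x)=s(x)+o(|x|)$ for a linear form $s$, then $s\in{\cal Z}$.

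\begin{lem}\label{lslope}
If $\Rs$ has a slope, the map $u\mapsto s(u)=\sum_jm(\omega_j,u)N_j$ is a homeomorphism from the open unit disk onto the interior of ${\cal Z}$.
\end{lem}

\begin{proof}
Use the coordinate $\vv=2iu/(1-|u|^2)\in\RR^2$, in which $m(\omega,u)=\frac2\pi\arctan\langle\vv,\omega\rangle$. We claim that for every $\ee\ne0$ there is $x\ne0$ such that, for all $j$,
\[
N_j(x)\langle\ee,\omega_j\rangle\ge0,\qquad\text{and}\qquad N_j(x)=0\ \text{ if }\ \langle\ee,\omega_j\rangle=0.
\]
If $\ee\perp\omega_i$, follow one side of a train-track crossing edges $2\omega_i$, in the direction in which the steps have positive scalar product with $\ee$. Any limiting direction $x$ of this path will do. For a general $\ee$, first rotate it until it becomes orthogonal to some $\omega_i$.

With $\ee=\vv-\vv'$, the claim gives $s(\vv)(x)>s(\vv')(x)$, so the map is injective. If $\vv\to\infty$ with limiting direction $\ee$, it gives $s(\vv)(x)\to\sum_j|N_j(x)|$, so $s(\vv)$ tends to $\partial{\cal Z}$. The map is therefore continuous, injective and proper into the interior of ${\cal Z}$. Invariance of domain completes the proof.
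\end{proof}

For lozenge tilings, the second height function is $h_2=n_1+n_2+n_3$. Consider an edge $2\omega_k$ of $\TT$. Along it, $n_j$ changes by $\delta_{jk}$ if the edge is a side of a lozenge, and by $\delta_{jk}-1$ if it is a short diagonal. For a periodic tiling, or a sample of an ergodic measure, we thus have
\begin{equation}\label{eN}
N_j(2\omega_k)=\delta_{jk}-\rho_k .
\end{equation}
This gives the description of $\Sl$ and the point $u(\rho,s)$ of the introduction.

\subsection{Elementary operations}

A {\bf flip} exchanges the two tilings of a hexagon by three lozenges.

\begin{lem}\label{lYB}
Fix the values of $H$ on the boundary of the hexagon. With critical weights, the total weight of the dimer configurations is the same for its two lozenge tilings.
\end{lem}

\begin{proof}
Share the weight $2$ of each outer edge as $\sqrt2\cdot\sqrt2$ between its two lozenges, and sum over the inner dimers. A lozenge then has weight $4$ if $H$ takes equal values at the ends of each diagonal. Otherwise its weight is the length, $2$ or $2\sqrt3$, of the diagonal at whose ends $H$ differs. Divide by $4$, and write $\alpha=1/2$, $\beta=\sqrt3/2$. Up to the symmetries of the hexagon and to $H\mapsto\pm H+{\rm const}$, the boundary values are $(0,1,0,1,0,1)$, $(0,1,2,3,2,1)$ or $(0,1,2,1,0,1)$. In the first case both tilings have weight $1+\alpha^3$, and in the second both have weight $\alpha\beta^2$. In the third the weights are $\beta^2$ and $\alpha+\alpha^2$, both equal to $3/4$.
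\end{proof}

Flips connect all lozenge tilings of a simply connected region \cite{Th}. The same classical argument works on the torus.

\begin{lem}\label{lflip}
Flips connect the lozenge tilings of $\TT/n\Lambda$ with given positive frequencies $\rho$.
\end{lem}

\begin{proof}
The height functions $h_2,h_2'$ of two such tilings have the same periods. After adding a multiple of $3$, we may assume $h_2\ge h_2'$. Start at a vertex where $h_2>h_2'$, and follow sides of lozenges of the first tiling in the directions $\omega_j$. The difference $h_2-h_2'$ does not decrease. The path cannot close up on the torus, since its displacement $x$ would satisfy $N_j(x)\ge0$ for all $j$, not all zero, whereas $\sum_j\rho_jN_j=0$ by (\ref{eN}). So it stops at a vertex where a flip lowers $h_2$ by $3$, keeping $h_2\ge h_2'$. Repeat until the two functions agree.
\end{proof}

\section{Gibbs measures on a fixed rhombus tiling}\label{s3}

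\subsection{Dirac and inverse Dirac operators}

For an edge $e=wb$ of $R^*$ with $w$ white, the {\bf Dirac operator} $K(w,b)$ is the complex number of modulus $\nu(e)$ pointing perpendicularly across the common side, from the white triangle to the black one. Up to a gauge transformation of modulus one, it is a Kasteleyn matrix.

Let $w$ be any white vertex and $b$ any black vertex. Choose an end $x$ of the edge of $\Rs$ on which $w$ lies, an end $x'$ of the edge on which $b$ lies, and an edge-path from $x$ to $x'$ with steps $2\omega^{(1)},\dots,2\omega^{(r)}$. Kenyon's rational function is
\begin{equation}\label{ef}
f_{wb}(z)=\frac1{\big(z-(x-w)\big)\big(z-(b-x')\big)}\prod_{i=1}^r\frac{z+\omega^{(i)}}{z-\omega^{(i)}}=\prod_{\omega\in\D}(z-\omega)^{a_\omega}.
\end{equation}
It does not depend on these choices. The exponent $a=a(w,b)$ is of the form ${\sf d}(b)-{\sf d}(w)$, for a map ${\sf d}$ from the vertices of $R^*$ to $\ZZ^\D$. It satisfies
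\[
\sum_\omega a_\omega=-2,\qquad b-w=-\sum_\omega a_\omega\,\omega .
\]
Kenyon \cite{Ke} proves that $\sum_bK(w',b)f_{wb}(z)=0$ for all $w,w',z$, and that
\[
K^{-1}(b,w)=\frac1{2\pi}\int_\infty^0f_{wb}(z)\,dz
\]
satisfies $KK^{-1}={\rm Id}$. The integral is along the ray directed by $w-b$, or by $-K(w,b)$ if $wb$ is an outer edge. (This is the formula recalled in \cite[Theorem 3.1]{dT1}, with the contour contracted onto the cut of the logarithm.) For $|u|<1$, define
\[
A_u(b,w)=\frac1{2\pi}\int_{1/\bar u}^uf_{wb}(z)\,dz,
\]
along a path crossing the unit circle once, at the same point as this ray. The difference $A_u-K^{-1}$ is an integral of $f_{wb}$ along paths which do not depend on $b$, so $KA_u={\rm Id}$. We make the gauge transformation
\[
K_u(w,b)=(1-|u|^2)f_{wb}(u)K(w,b),\qquad B_u(b,w)=\frac{A_u(b,w)}{(1-|u|^2)f_{wb}(u)},
\]
after which $K_uB_u={\rm Id}$ still holds.

For an edge $e=wb$, the side shared by the two triangles cuts off an arc of the circumcircle of the white one. Translate this arc to the unit circle, and let $p_e$ be its harmonic measure seen from $u$. The function $f_{wb}$ has simple poles at the two ends of the arc and no zeros, and direct computation gives
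\begin{equation}\label{ep}
K_u(w,b)B_u(b,w)=p_e,\qquad|K_u(w,b)|=2\sin(\pi p_e).
\end{equation}
For the outer edge crossing an edge $2\omega$ run from white to black, the arc is the half-circle centered at $i\omega$, so that
\begin{equation}\label{eouter}
1-2p_e=m(\omega,u).
\end{equation}

\subsection{Fourier property of the inverse}

\begin{lem}\label{lsign}
If $w$ and $b$ lie on different edges of $\Rs$, there is a unit vector $\ee$ such that $a_\omega\langle\omega,\ee\rangle\le0$ for all $\omega$, with at least one strict inequality, and $a_\omega\in\{0,-1\}$ whenever $\langle\omega,\ee\rangle=0$.
\end{lem}

\begin{proof}
Suppose first that the two edges are crossed by different train-tracks. Choose the ends $x,x'$ so that both train-tracks separate $x$ from $x'$, and use a path given by Lemma \ref{lhalf}. This path has a step $2(w-x)$ and another step $2(x'-b)$. The prefactor in (\ref{ef}) cancels the two corresponding zeros. The poles are then in an open half-plane and the zeros in the opposite one.

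If the two edges are crossed by the same train-track, use the path along one of its sides. The prefactor gives simple poles at two opposite points $\pm\omega$, and all steps lie strictly on one side of the line $\RR\omega$.
\end{proof}

\begin{proposition}\label{pfourier}
There is an integrable function $g$ on $(\RR/2\pi\ZZ)^\D$, depending only on $\D$ and $u$, such that, whenever $wb$ is not an outer edge,
\[
B_u(b,w)=\int g(\theta)\,e^{i\theta\cdot({\sf d}(b)-{\sf d}(w))}\,d\theta .
\]
\end{proposition}

\begin{proof}
Let ${\cal W}$ be the space of functions on $\ZZ^\D$ which are Fourier transforms of integrable functions, with the $L^1$ norm of the latter. Cut $\ZZ^\D$ into finitely many cells $\prod_\omega J_\omega$, each $J_\omega$ being one of $(-\infty,-2]$, $\{-1\}$, $\{0\}$, $[1,\infty)$. Fix a cell containing the exponent of a pair as in Lemma \ref{lsign}, and let $\ee$ be the vector given by that lemma. Its conclusions depend only on the cell. So for every pair in the cell, $f_{wb}$ has no pole on the open half-circle $\langle\cdot,\ee\rangle<0$. This half-circle contains the direction of $w-b$, so the path defining $A_u$ may cross it anywhere.

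The map $\kappa(z)=2z/(1+|z|^2)$ is a homeomorphism of the closed disk, and
\begin{equation}\label{eklein}
|z-\omega|^2=(1+|z|^2)\big(1-\langle\kappa(z),\omega\rangle\big).
\end{equation}
Define $z_t$ by $\kappa(z_t)=\kappa(u)-t\ee$, for $0\le t\le t_1$, where $|z_{t_1}|=1$. This is a hyperbolic geodesic, of finite Euclidean length, from $u$ to the above half-circle. Put
\[
r_\omega(t)=\frac{z_t-\omega}{u-\omega}\Big(\frac{1+|u|^2}{1+|z_t|^2}\Big)^{1/2},\qquad
J(a)=-\int_0^{t_1}\frac{1+|u|^2}{1+|z_t|^2}\prod_\omega r_\omega(t)^{a_\omega}\,dz_t .
\]
Since $\sum a_\omega=-2$, $J(a)$ is the integral of $f_{wb}(z)/f_{wb}(u)$ from $z_{t_1}$ to $u$. Outside the disk we use the reflected path, and the identity $f_{wb}(1/\bar z)=\bar z^2f_{wb}(0)\overline{f_{wb}(z)}$. This gives
\[
2\pi(1-|u|^2)B_u(b,w)=J(a)+\chi(a)\overline{J(a)},\qquad\chi(a)=f_{wb}(0)\,\overline{f_{wb}(u)}\big/f_{wb}(u).
\]
The function $\chi$ is a unimodular character of $\ZZ^\D$. It thus suffices to prove that $J$, extended by zero outside the cell, belongs to ${\cal W}$.

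By (\ref{eklein}),
\[
|r_\omega(t)|^2=1+\frac{t\,\langle\omega,\ee\rangle}{1-\langle\kappa(u),\omega\rangle}.
\]
So if $J_\omega$ is a half-line, the sequence $r_\omega(t)^a$, $a\in J_\omega$, is bounded by $1$ and geometric, with ratio of modulus at most $1-ct$. Its Fourier series has $L^1$ norm at most $C\log(2+1/t)$. If $J_\omega$ is a point, the norm is at most $1$. The norm of $J$ in ${\cal W}$ is therefore at most $C\int_0^{t_1}\log^{|\D|}(2+1/t)\,|dz_t|$, which is finite.
\end{proof}

Denote by $\|\cdot\|_1$ the trace norm of a matrix, that is the sum of its singular values, and by $B_{X,Y}$ the submatrix of $B$ with rows $X$ and columns $Y$.

\begin{corollary}\label{ctrace}
The entries of $B_u$ are bounded, and $\|(B_u)_{X,Y}\|_1\le C\sqrt{|X||Y|}$ for all finite $X,Y$. For every $\delta>0$ there is $r$ such that $B_u=B'+B''$, where $B'(b,w)=0$ for $|b-w|>r$, and $\|B''_{X,Y}\|_1\le\delta\sqrt{|X||Y|}$ for all finite $X,Y$.
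\end{corollary}

\begin{proof}
For each $\theta$, the matrix $e^{i\theta\cdot({\sf d}(b)-{\sf d}(w))}$ on $X\times Y$ has rank one and trace norm $\sqrt{|X||Y|}$. The correction on outer edges is bounded by (\ref{ep}), and has at most one entry in each row and column. This proves the first assertion. For the second, take a trigonometric polynomial $g'$ within $\delta$ of $g$ in $L^1$, and define $B''$ by $g-g'$. Then $B'$ has finite range, because $|b-w|\le\sum|a_\omega|$.
\end{proof}

\subsection{Statement of result}

\begin{proposition}\label{pexist}
We have $B_uK_u={\rm Id}$, and there is a Gibbs measure $\mu_u^R$ such that, for distinct edges $e_i=w_ib_i$,
\begin{equation}\label{edet}
\mu_u^R(e_1,\dots,e_k)=\Big(\prod_{i=1}^kK_u(w_i,b_i)\Big)\det_{1\le i,j\le k}B_u(b_i,w_j).
\end{equation}
\end{proposition}

\begin{proof}
We follow \cite{dT1}. Suppose first that $\Rs$ is periodic. Then so are $K_u$ and $B_u$. The map ${\sf d}$ induces an injective homomorphism from the lattice of periods into $\ZZ^\D$. By Proposition \ref{pfourier}, the symbol of $B_u$ on the two-dimensional torus is therefore integrable. As $K_uB_u={\rm Id}$, it is almost everywhere the inverse of the symbol of $K_u$. So $B_u$ is a two-sided inverse, and it is the Fourier inverse of \cite{KOS} for the periodic weights $|K_u|$. By \cite[Section 4]{KOS}, formula (\ref{edet}) defines a Gibbs measure for these weights, which are gauge equivalent to $\nu$.

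In general, each of the properties to be checked (left inverse, positivity, consistency, the Gibbs relations) involves finitely many entries, and these depend only on a finite simply connected piece of $\Rs$. Such a piece is contained in a periodic rhombus tiling \cite[Proposition 4.1]{dT1}. Kolmogorov's theorem concludes the proof.
\end{proof}

By (\ref{eouter}), the mean increments of $H$ under $\mu_u^R$ are those of $\bar H_u$. A {\bf statistic of range $\ell$} in a box $\Omega$ is a sum over the rhombi $\varrho$ of $\Omega$,
\[
\Delta=\sum_\varrho\big(\phi_\varrho-\mu_u^R(\phi_\varrho)\big),
\]
where $|\phi_\varrho|\le1$, and $\phi_\varrho$ depends only on the dimers covering the white vertices of $\Omega$ within distance $\ell$ of $\varrho$. The functions $\phi_\varrho$ need not be related to each other.

\begin{thm}\label{precise}
Fix $\D$, $u$, $\ell$ and $\tau>0$. There are $\varepsilon,c>0$ such that the following holds for all large $n$. For every $\Rs$, every box $\Omega$ of size $n$, every $\varepsilon$-flat boundary condition $\xi$ and every statistic $\Delta$ of range $\ell$, the Boltzmann measure with boundary condition $\xi$ gives the event $|\Delta|>\tau n^2$ probability at most $e^{-cn^2}$.
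\end{thm}

\section{Proof of Theorems \ref{precise} and \ref{aper}}\label{s4}

Give a configuration on $\Omega$ the weight $\prod|K_u(e)|$, the product being over its dimers whose white end is in $\Omega$. Let $Z^u_\xi$ be the total weight of the configurations with boundary condition $\xi$, and let $Z^u_\Omega=\sum_\xi Z^u_\xi$. Let $\PP^u_\Omega$ be the corresponding probability measure on all configurations, which we call the {\bf free measure}. Conditioned on $\xi$, it is the Boltzmann measure for the critical weights, whatever the value of $u$. We first study the free measure, in Sections \ref{s41} and \ref{s42}, and then fix the boundary condition in Section \ref{s43}.

\subsection{Approximate independence}\label{s41}

\begin{lem}\label{ldet}
For square matrices $D,F$ of the same size and $\epsilon>0$,
\[
|\det(D+F)|\le\det(|D|+\epsilon)\,e^{\|F\|_1/\epsilon},\qquad\text{where }|D|=(D^*D)^{1/2}.
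\]
\end{lem}

\begin{proof}
Let $N$ be the size. The matrix $D(|D|+\epsilon)^{-1}$ is a contraction, so $(D+F)(|D|+\epsilon)^{-1}$ has trace norm at most $N+\|F\|_1/\epsilon$. Apply the inequality of arithmetic and geometric means to its singular values.
\end{proof}

A {\bf window} is a set of white vertices of $\Omega$. A {\bf pattern} on a window is a choice of one edge at each of its vertices, these edges being disjoint.

\begin{proposition}\label{pindep}
For every $M$ and $\eta>0$, there are $r$ and $C$ with the following property. Let $\Omega$ be a box of size $n$, and let $\pi_1,\dots,\pi_q$ be patterns on windows of at most $M$ vertices, at mutual distance greater than $r$. Then
\begin{equation}\label{eindep}
\PP^u_\Omega(\pi_1,\dots,\pi_q)\le e^{Cn^{3/2}}\prod_{i=1}^q\big(\mu_u^R(\pi_i)+\eta\big).
\end{equation}
The same inequality holds with $\mu_u^R$ in place of $\PP^u_\Omega$.
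\end{proposition}

\begin{proof}
{\it Partition functions as determinants.} Let $W$ be the set of white vertices in $\Omega$, and $V$ the set of their black neighbors. Let $\partial V\subset V$ consist of the black ends of the outer edges crossing $\partial\Omega$. Both $|\partial V|$ and $k=|V|-|W|$ are $O(n)$. In this proof, $K$ and $B$ denote the restrictions of $K_u$ to $W\times V$ and of $B_u$ to $V\times W$. Then $KB={\rm Id}$.

A boundary condition $\xi$ is specified by the $k$ vertices of $\partial V$ which are not matched to $W$. Let $E_\xi$ be the $k\times V$ matrix whose rows are the indicator functions of these vertices. Since $\Omega$ is simply connected, Kasteleyn's theorem gives
\[
Z^u_\xi=\Big|\det\binom K{E_\xi}\Big| .
\]
This determinant vanishes for the $k$-subsets of $\partial V$ which are not boundary conditions. Let $K'$ be obtained from $K$ by keeping, in the row of each vertex of a window, only the entry of the edge chosen by its pattern. The same formula with $K'$ gives the total weight $Z'_\xi$ of the configurations which have boundary condition $\xi$ and contain all the patterns.

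{\it A basis of the kernel.} Choose $\xi_0$ maximizing $Z^u_\xi$. Let $N$ be the $V\times k$ matrix such that $KN=0$ and $E_{\xi_0}N={\rm Id}$. By Cramer's rule and the choice of $\xi_0$, the entries of $N$ in the rows $\partial V$ have modulus at most $1$. Extend a column $v$ of $N$ by zero outside $V$. Then $K_uv$ vanishes on $W$. Outside $W$ it involves only the values of $v$ on $\partial V$, so it is bounded and supported on $O(n)$ vertices. Since $v=B_uK_uv$, all entries of $N$ are $O(n)$, and hence $\|N\|_1=O(n^3)$. Put $\tilde N=n^{-3}N$, and let $P=(B\ \ \tilde N)$, a square matrix. We have
\[
\binom K{E_{\xi_0}}P=\begin{pmatrix}{\rm Id}&0\\E_{\xi_0}B&n^{-3}{\rm Id}\end{pmatrix},
\qquad\text{so that}\qquad|\det P|=\frac{n^{-3k}}{Z^u_{\xi_0}} .
\]

{\it The estimate.} Let $S$ be the union of the windows. In the product $\binom{K'}{E_\xi}P$, the rows indexed by $W\setminus S$ are rows of the identity matrix. Expanding along them gives
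\[
n^{-3k}\frac{Z'_\xi}{Z^u_{\xi_0}}=\left|\det\begin{pmatrix}(K'B)_{S,S}&(K'\tilde N)_{S,\cdot}\\(E_\xi B)_{\cdot,S}&E_\xi\tilde N\end{pmatrix}\right| .
\]
Write this matrix as $D+F$, where $D$ retains the diagonal blocks $D_1,\dots,D_q$ of $(K'B)_{S,S}$ indexed by the windows, and is zero elsewhere. By (\ref{edet}), $\det D_i=\mu_u^R(\pi_i)$. The entries of $D_i$ are bounded, so for $\epsilon\le1$,
\[
\det(|D_i|+\epsilon)\le\mu_u^R(\pi_i)+C_M\epsilon .
\]

Apply Corollary \ref{ctrace} with some $\delta>0$, and take $r$ larger than the range of $B'$ by $4$. Only $B''$ then contributes to the blocks of $(K'B)_{S,S}$ joining different windows. We have $|K_u|\le2$, and passing to the block diagonal part does not increase the trace norm. So the upper left block of $F$ has trace norm at most $4\delta|S|$. The block $(E_\xi B)_{\cdot,S}$ has trace norm at most $C\sqrt{k|S|}=O(n^{3/2})$, and the two blocks containing $\tilde N$ have bounded trace norm. Lemma \ref{ldet} now yields
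\[
\frac{Z'_\xi}{Z^u_{\xi_0}}\le n^{3k}\,e^{Cn^{3/2}/\epsilon}\prod_{i=1}^q\Big(\big(\mu_u^R(\pi_i)+C_M\epsilon\big)e^{4\delta M/\epsilon}\Big).
\]
Choose $\epsilon$, and then $\delta$, so that the $i$-th factor is at most $\mu_u^R(\pi_i)+\eta$. Summing over the $2^{O(n)}$ boundary conditions, and using $Z^u_\Omega\ge Z^u_{\xi_0}$, we obtain (\ref{eindep}).

Under $\mu_u^R$, the probability of the patterns is $\det(K'B)_{S,S}$. The same estimate applies, without the last $k$ rows and columns.
\end{proof}

\subsection{Concentration}\label{s42}

\begin{proposition}\label{pconc}
For every $\ell$ and $\tau>0$ there is $c>0$ such that, for large $n$, each of the following events has probability at most $e^{-cn^2}$, under both $\PP^u_\Omega$ and $\mu_u^R$:
\begin{enumerate}
\item $|\Delta|>\tau n^2$, for any given statistic $\Delta$ of range $\ell$;
\item $\osc_\Omega(H-\bar H_u)>\tau n$.
\end{enumerate}
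\end{proposition}

\begin{proof}
1. Each $\phi_\varrho$ is a function of the pattern on a window of at most $M=M(\ell)$ vertices. Fix $\eta>0$, and let $r$ be given by Proposition \ref{pindep}. Sort the rhombi according to the position of their centers modulo a square lattice of large mesh. This splits them into $Q=Q(r)$ classes, each having $r$-separated windows and at most $C_0n^2/Q$ members, where $C_0$ does not depend on $r$.

Let $\Delta'$ be the part of $\Delta$ coming from one class, and let $|t|\le1$. Multiply (\ref{eindep}) by $e^{t\Delta'}$ and sum over the patterns. A window has at most $3^M$ patterns, so Hoeffding's lemma gives
\[
{\mathbb E}\,e^{t\Delta'}\le e^{Cn^{3/2}}\big(e^{t^2/2}+3^Me^2\eta\big)^{C_0n^2/Q}.
\]
We may assume $\tau\le C_0$. Take $t=\pm\tau/C_0$, and $\eta$ so small that $3^Me^2\eta\le t^2/4$. By Markov's inequality, $|\Delta'|>\tau n^2/Q$ has probability at most $2\exp\big(Cn^{3/2}-\tau^2n^2/(4C_0Q)\big)$. Sum over the classes.

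2. Let $G=H-\bar H_u$, and let $\epsilon>0$ be small. Take vertices $x,y$ at distance at least $\epsilon n$ from the boundary of the parallelogram defining $\Omega$. Consider $\lfloor\epsilon n/20\rfloor$ parallel translates of the segment $[x,y]$, at spacing $10$. Follow each by a simple edge-path staying within distance $4$ of it. These paths are disjoint, so the sum of the increments of $G$ along them is a bounded multiple of a statistic of bounded range. By part 1, this sum is at most $\epsilon^2n^2$ in absolute value, outside an event of exponentially small probability. As $G$ is Lipschitz, the increment along each path is $G(y)-G(x)+O(\epsilon n)$. Hence $G(y)-G(x)=O(\epsilon n)$. A union bound over $x,y$, and the Lipschitz property near the boundary, complete the proof.
\end{proof}

\subsection{Fixed boundary conditions}\label{s43}

\begin{lem}\label{lglue}
There is $C$ such that, for every $\varepsilon>0$ and all large $n$, every $\varepsilon$-flat boundary condition satisfies $Z^u_\xi\ge e^{-C\varepsilon n^2}Z^u_\Omega$.
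\end{lem}

\begin{proof}
Let $d$ be the graph distance in $\Omega$. View $\xi$ as a function on the vertices of $\partial\Omega$, and choose the additive constant in $\bar H_u$ so that $|\xi-\bar H_u|\le\varepsilon n$. The largest and smallest height functions extending $\xi$ are
\[
H^+(x)=\min_{y\in\partial\Omega}\big(\xi(y)+d(x,y)\big),\qquad H^-(x)=\max_{y\in\partial\Omega}\big(\xi(y)-d(x,y)\big).
\]
Since $|m(\omega,u)|\le1-\delta$ for some $\delta>0$, we have
\[
\pm\big(H^\pm(x)-\bar H_u(x)\big)\ge\delta\,d(x,\partial\Omega)-\varepsilon n .
\]
By Proposition \ref{pconc}, at least half of the weight $Z^u_\Omega$ is carried by configurations which satisfy $|H-\bar H_u|\le\varepsilon n$ after adding an even constant to $H$. Replace such an $H$ by $\min(H^+,\max(H^-,H))$. This is a height function with boundary condition $\xi$, equal to $H$ wherever $d(x,\partial\Omega)\ge2\varepsilon n/\delta$. Keep the inner dimers in the rhombi where $H$ has not changed. Only a fixed set of $O(\varepsilon n^2)$ rhombi is affected. Hence both the change of weight and the number of preimages are bounded by $e^{O(\varepsilon n^2)}$.
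\end{proof}

\begin{proof}[Proof of Theorem \ref{precise}]
By Lemma \ref{lglue}, conditioning $\PP^u_\Omega$ on $\xi$ multiplies probabilities by at most $e^{C\varepsilon n^2}$. Apply Proposition \ref{pconc}, and choose $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aper}]
Consider boxes $\Omega_n$ of size $n$ centered at the origin. Part 2 of Proposition \ref{pconc} and the Borel--Cantelli lemma show that $\mu_u^R$ satisfies (\ref{eflat}). Let $\lambda$ be any Gibbs measure satisfying (\ref{eflat}). Almost surely, for each $\varepsilon$, the boundary condition on $\Omega_n$ is $\varepsilon$-flat for all large $n$. By Theorem \ref{precise} and the Borel--Cantelli lemma,
\begin{equation}\label{ellN}
\Delta_n/n^2\to0\qquad\lambda\text{-almost surely},
\end{equation}
for any sequence of statistics $\Delta_n$ of fixed range in $\Omega_n$. Now choose $\phi_\varrho$ to realize the total variation distance around $\varrho$, and take expectations.
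\end{proof}

\subsection{Free energy}

\begin{proposition}\label{pfree}
Uniformly in $\Rs$ and in the box $\Omega$ of size $n$,
\[
\log Z^u_\Omega=\sum_e\Big(\frac1\pi\Lob(\pi p_e)+p_e\log|K_u(e)|\Big)+o(n^2),
\]
the sum being over the edges whose white end is in $\Omega$.
\end{proposition}

\begin{proof}
Take any sequence of tilings and boxes, and let $E_n(u)$ be $\log Z^u_\Omega$ minus the sum. Proposition \ref{pconc} gives $\sum_e|\PP^u_\Omega(e)-p_e|=o(n^2)$ for each $u$. By (\ref{ep}), the derivative of $\frac1\pi\Lob(\pi p_e)$ with respect to $p_e$ is $-\log|K_u(e)|$. Differentiating in $u$, we get
\[
dE_n=\sum_e\big(\PP^u_\Omega(e)-p_e\big)\,d\log|K_u(e)| .
\]
By dominated convergence, $E_n(u)-E_n(u')=o(n^2)$ for any fixed $u,u'$.

Next, $\log Z_\Omega^{u'}$ is the entropy of $\PP_\Omega^{u'}$ plus $\sum_e\PP_\Omega^{u'}(e)\log|K_{u'}(e)|$. This entropy lies between $0$ and the sum of the entropies of the indicators of the edges. Let $u'$ tend to a point of the unit circle outside $\D$. Every $p_e$ then tends to $0$ or $1$, uniformly in $e$, and $\Lob(0)=\Lob(\pi)=0$. Therefore $\limsup_n|E_n(u')|/n^2$ tends to $0$, which proves the proposition.
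\end{proof}

\section{Gibbs measures on the set of all triangular quadri-tilings}\label{s5}

\subsection{The underlying lozenge tiling}

We use the following results on uniform lozenge tilings \cite{CKP,Sh,KOS}. Let all $\rho_k$ be positive. There is a unique ergodic Gibbs measure $\PP_\rho$ with frequencies $\rho$. The number of tilings of $\TT/n\Lambda$ with frequencies $\rho_n\to\rho$ is $e^{n^2\ent(\rho)+o(n^2)}$, and the uniform measure on them converges to $\PP_\rho$. The corresponding upper bound also holds if some $\rho_k$ vanishes. The function $\ent$ has its only maximum at $\rho^0=(\frac13,\frac13,\frac13)$, and $\PP_{\rho^0}$ is the only invariant measure of maximal entropy. Finally, the superposition of two independent samples of $\PP_\rho$, seen as dimer configurations, almost surely contains infinitely many cycles surrounding the origin.

Let $\tilde\PP_\rho$ be the law of a sample of $\PP_\rho$, with one of its two colorings chosen by a fair coin.

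\begin{lem}\label{lcolor}
The measure $\tilde\PP_\rho$ is ergodic. It is the only invariant measure on colored lozenge tilings which projects to $\PP_\rho$.
\end{lem}

\begin{proof}
If it were not ergodic, one could choose a coloring of $\Ls$ as a measurable, translation equivariant function of $\Ls$. Approximate this function by a local one. Then, for some $r$ and all $x$, the parity of $h_2(x)-h_2(0)$ could be guessed with error probability below $1/10$ from the tiling in the balls of radius $r$ around $0$ and $x$.

Take two independent samples. Choose $r'$ such that, with probability at least $9/10$, some cycle of their superposition surrounds the ball of radius $r$ and lies within distance $r'$ of the origin. Exchanging the two samples along the innermost such cycle preserves their joint law. For $x$ far away, it changes neither of the two balls, but changes $h_2(x)-h_2(0)$ by $\pm3$. The error probability is thus at least $9/20$, a contradiction.

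Any invariant measure projecting to $\PP_\rho$ is bounded by $2\tilde\PP_\rho$, so the second assertion follows from the first.
\end{proof}

Let $(\rho,s)\in\Sl$ and $u=u(\rho,s)$. Define $\mu^{\rho,s}$ by sampling $\Ls$ from $\tilde\PP_\rho$, and then the dimers from $\mu_u^L$, where $L$ is $\Ls$ with its diagonals. Consider a finite connected patch $\Gamma$ of colored lozenges, and distinct edges $e_i=w_ib_i$ with both ends in $\Gamma$. Then
\begin{equation}\label{ejoint}
\mu^{\rho,s}(\Gamma;e_1,\dots,e_k)=\frac12\,\PP_\rho(\Gamma)\Big(\prod_{i=1}^kK(w_i,b_i)\Big)\det_{1\le i,j\le k}A_u(b_i,w_j),
\end{equation}
and the determinant depends only on $\Gamma$. By (\ref{eouter}) and (\ref{eN}), the slope of $\mu^{\rho,s}$ is $(\rho,s)$. By (\ref{ellN}) and Lemma \ref{lcolor}, the spatial averages of every local function converge to a constant, so $\mu^{\rho,s}$ is ergodic. At $u=0$ the determinant does not depend on the coloring, and $\mu^{\rho^0,0}$ is the measure $\mu$ of \cite{dT1} with a fair coloring.

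\subsection{Proof of Theorem \ref{main}}

{\it Part 2.} A lozenge tiling of $\TT/n\Lambda$ can be colored if and only if the periods $n(1-3\rho_k)$ of $h_2$ are even, and the periods $ns_k$ of $H$ are then even. Fix a colored tiling $\Ls$ with frequencies $\rho_n$, and let $u=u(\rho,s)$. By (\ref{eN}), the periods of $\bar H_u$ are $ns_{n,k}+o(n)$. Add to $\bar H_u$ a linear function of gradient $o(1)$, so as to make them exactly $ns_{n,k}$. For large $n$ the increments along edges are still less than $1$ in absolute value. Round the value at each vertex down to an integer of the right parity. This gives a height function with the prescribed periods, whose boundary condition on any box of size at most $n$ is $o(1)$-flat. In particular, every point of $\Sl$ is a limit of slopes of colored quadri-tilings of tori.

Let $\Omega$ be a box of size $n-10$, which embeds in the torus and misses $O(n)$ lozenges. Let $Z^u(\Ls)$ be the total weight, for the weights $|K_u|$, of the dimer configurations on the torus with periods $ns_n$. By Lemma \ref{lglue},
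\[
Z^u(\Ls)\ge e^{-o(n^2)}Z_\Omega^u .
\]
On the other hand, the weight on the torus of any event depending on $\Omega$ is at most $e^{O(n)}$ times its weight for the free measure. Among configurations with the same periods, the weights $|K_u|$ and $\nu$ are proportional. We draw two conclusions, both uniform in $\Ls$.

First, Proposition \ref{pconc} shows that, conditionally on $\Ls$, every statistic of bounded range is $o(n^2)$ with probability tending to $1$. Second, $\log Z^u(\Ls)=\log Z^u_\Omega+o(n^2)$. We return to the weights $\nu$ by adding $\sum_ep_e\log(\nu(e)/|K_u(e)|)+o(n^2)$. By Proposition \ref{pfree}, the partition function $Z(\Ls)$ for the critical weights and the periods $ns_n$ satisfies
\[
\log Z(\Ls)=\sum_e\Big(\frac1\pi\Lob(\pi p_e)+p_e\log\nu(e)\Big)+o(n^2).
\]
The arcs of the four inner edges of a lozenge of type $k$ are the four arcs in the definition of $\Phi_k$. The outer edges crossing two opposite sides have complementary arcs, and $\Lob(\pi-\theta)=-\Lob(\theta)$. Counting each outer edge for one half, they thus contribute $\log2$ per lozenge. Hence
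\[
\log Z(\Ls)=n^2\sum_k\rho_k\Phi_k(u)+o(n^2),
\]
and summing over $\Ls$ proves (\ref{esigma}).

By Lemmas \ref{lYB} and \ref{lflip}, $Z(\Ls)$ is exactly the same for all $\Ls$ with frequencies $\rho_n$. It does not depend on the coloring either, since the lozenge weights in the proof of Lemma \ref{lYB} depend only on the increments of $H$. So the law of $\Ls$ is uniform, and converges to $\tilde\PP_\rho$. Let $\phi$ be a local function. By translation invariance, its expectation is that of its spatial average. By the first conclusion above, we may replace $\phi$ in this average by $\mu_u^L(\phi)$, which is a local function of $\Ls$. The expectation therefore converges to $\mu^{\rho,s}(\phi)$.

\medskip\noindent
{\it Part 1.} As a limit of Boltzmann measures, $\mu^{\rho,s}$ is a Gibbs measure. Let $\lambda$ be any ergodic Gibbs measure of slope $(\rho,s)$. Take a finite simply connected region. Condition on its being a union of lozenges, on the configuration outside, and on the outer dimers crossing its boundary. By Lemma \ref{lYB} and connectivity under flips, all lozenge tilings of the region are equally likely. So the law of the uncolored tiling $\Ls$ is an ergodic Gibbs measure for uniform weights. It is therefore $\PP_\rho$, and the law of the colored tiling is $\tilde\PP_\rho$ by Lemma \ref{lcolor}.

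The functions $H$ and $n_j$ have bounded increments on $\Lambda$. By the ergodic theorem, they are almost surely equal to linear functions up to $o(|x|)$, and the choice of $u$ gives $H=\bar H_u+o(|x|)$. For almost every $\Ls$, the conditional law of the dimers is thus a Gibbs measure on $L^*$ satisfying (\ref{eflat}). By (\ref{ellN}), any local function $\phi$ has the same limiting spatial average as $\mu_u^L(\phi)$. Hence
\[
\lambda(\phi)=\int\mu_u^L(\phi)\,d\tilde\PP_\rho=\mu^{\rho,s}(\phi).
\]

\medskip\noindent
{\it Part 3.} Now $\Ls$ ranges over all lozenge tilings of the torus, including those which cannot be colored. A box $\Omega$ of size $n-10$ can always be colored. At $u=0$ we have $|K_0|=\nu$, and $\Phi_k(0)=\Phi$ does not depend on $k$. Proposition \ref{pfree} then shows that all quadri-tilings over a given $\Ls$ have total weight at most
\[
e^{O(n)}Z^0_\Omega=e^{n^2\Phi+o(n^2)}.
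\]
By part 2, the partition function of $\mu_n$ is at least $e^{n^2(\ent(\rho^0)+\Phi)-o(n^2)}$. So each $\Ls$ has probability at most $e^{-n^2\ent(\rho^0)+o(n^2)}$. By upper semicontinuity of entropy, every limit point of the law of $\Ls$ has maximal entropy, and equals $\PP_{\rho^0}$.

The same two bounds show that the events of Proposition \ref{pconc}, with $u=0$, have exponentially small probability under $\mu_n$. As in part 2, it follows that $\mu_n$ converges to $\mu$. Finally, consider slopes converging to any point other than $(\rho^0,0)$. If $\rho\ne\rho^0$, there are exponentially fewer lozenge tilings. If $s\ne0$, then $\osc_\Omega H$ is of order $n$, while $\bar H_0$ is constant. In both cases the weight is smaller by a factor $e^{-cn^2}$, so the free energy is strictly larger. \hfill$\square$

\section{Non-critical weights}\label{s6}

We prove Theorem \ref{counter}. A quadri-tile lying across the common side of two lozenges is a rectangle if the lozenges have the same type, and a kite otherwise. In the second case we call this side a {\bf wall}. Give rectangles weight $\gamma^2$, kites weight $\gamma$, and the other quadri-tiles weight $1$, where $\gamma$ is large. Let $W(\Ls)$ be the number of walls of a tiling $\Ls$ of $\TT/n\Lambda$. The three {\bf frozen} tilings, which use a single type of lozenge, are those with $W=0$.

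\begin{lem}\label{lwall}
If $W(\Ls)>0$, then $W(\Ls)\ge n$. There is a constant $C_1$ such that at most $C_1^w$ tilings have $W=w>0$.
\end{lem}

\begin{proof}
Lift $\Ls$ to the plane. A finite connected component of walls would be surrounded by a circuit of lozenges of one type. The region inside this circuit has a frozen tiling. That tiling admits no flip, so it is the only one, a contradiction. Hence every component of walls winds around the torus, and has at least $n$ edges.

A set of $w$ walls thus has at most $w/n$ components, and there are at most $(n^2)^{w/n}C^w$ such sets. The walls and one lozenge determine the tiling.
\end{proof}

Over $\Ls$, the configuration made of all $2n^2$ outer edges has weight $\gamma^{4n^2-W(\Ls)}$. Any other configuration differs from it by disjoint alternating cycles. A cycle with $j$ outer edges multiplies the weight by at most $\gamma^{-j}$, and at most $2^j$ such cycles pass through a given outer edge. The total weight over $\Ls$ is therefore $\gamma^{4n^2-W(\Ls)}\,\Xi(\Ls)$, where $\Xi$ is the partition function of a gas of disjoint cycles with small weights.

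For large $\gamma$, the cluster expansion of $\log\Xi$ converges \cite{KP}. The clusters of total length at least $j$ which contain a given outer edge contribute at most $e^{-j}$ in absolute value. Share each cluster equally among its outer edges, and write $\log\Xi=\sum_e\psi(e)$. In a frozen tiling of the plane, $\psi$ is a constant $\psi_0$, by symmetry. In general, $|\psi(e)-\psi_0|\le Ce^{-c\min(d,n)}$, where $d$ is the distance from $e$ to the walls. Hence
\[
|\log\Xi(\Ls)-2n^2\psi_0|\le C_2W(\Ls)+o(1),
\]
with $C_2$ independent of $\gamma$. By Lemma \ref{lwall}, the $\mu_n$-probability that $\Ls$ is not frozen is at most a constant times
\[
\sum_{w\ge n}\big(C_1e^{C_2}/\gamma\big)^w,
\]
which tends to $0$ if $\gamma$ is large enough. By symmetry, every limit point of $(\mu_n)$ gives probability $1/3$ to each frozen lozenge tiling. These three events are translation invariant, so no limit point is ergodic.

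For even $n$ the frozen tilings can be colored. The probability that some cycle winds around the torus tends to $0$, and in the absence of such cycles $s=0$. So each of the three slopes with $s=0$ and $\rho=(1,0,0)$, $(0,1,0)$, $(0,0,1)$ carries a third of the total weight asymptotically. All three have minimal free energy. \hfill$\square$

\end{document}
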